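\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\OK{\mathcal{O}_K}
\def\LL{\mathcal{L}}

\title{Norm-Euclidean Galois fields and Farey intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McGown proved that, under the Generalized Riemann Hypothesis (GRH), exactly thirteen Galois cubic fields are norm-Euclidean. Starting, as he does, from the classification for conductors up to $10^{10}$, we give a short proof which needs no case analysis and no further computation. It rests on a statement about any odd prime degree $\ell$: if a Galois field of degree $\ell$ and conductor $f$ is norm-Euclidean and its zeta function satisfies the GRH, then
$$
  f<9(\ell-1)^2(\log f)^4(\log\log f)^6 .
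$$
The idea is to apply Heilbronn's criterion to all pairs of small inert primes at once. In the cubic case the same idea gives an elementary proof that $f\leq 2\cdot 10^{14}$ without the GRH.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

A number field $K$, with ring of integers $\OK$ and norm $N=N_{K/\Q}$, is norm-Euclidean when each $\xi\in K$ admits an $\alpha\in\OK$ with $|N(\xi-\alpha)|<1$. The quadratic fields with this property have been known since the early 1950s. Our purpose is to give a short proof of the corresponding result for Galois cubic fields, which is due to McGown~\cite{mcgown:grh}.

\begin{theorem}\label{T:cubic}
Under the GRH, a Galois cubic field is norm-Euclidean if and only if its discriminant is one of
$$
  7^2,\ 9^2,\ 13^2,\ 19^2,\ 31^2,\ 37^2,\ 43^2,\ 61^2,\ 67^2,\ 103^2,\ 109^2,\ 127^2,\ 157^2 .
$$
\end{theorem}

To treat a given field $K$ we need the GRH only for its Dedekind zeta function $\zeta_K(s)$.

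The finiteness of the list was established by Heilbronn~\cite{heilbronn:cubic}. Conductors up to $10^4$ were settled by Godwin and Smith~\cite{smith,godwin.smith}, and the search was extended by Lemmermeyer~\cite{lemmermeyer} and then by McGown in an earlier paper~\cite{mcgown:cyclic}. The outcome is the following finite verification. It is the starting point of~\cite{mcgown:grh}, and it is the only result on norm-Euclidean fields that our proof of Theorem~\ref{T:cubic} takes for granted.

\begin{theorem}[\cite{smith,godwin.smith,mcgown:cyclic}]\label{T:finite}
A Galois cubic field of conductor at most $10^{10}$ is norm-Euclidean if and only if it is listed in Theorem~\ref{T:cubic}.
\end{theorem}

The problem, then, is to exclude all larger conductors. In~\cite{mcgown:grh} this is done with a criterion, divided into several cases, which involves the two least inert primes and an auxiliary integer with a prescribed character value. The first prime is bounded by a theorem of Bach~\cite{bach}, and the other two quantities by separate estimates of sums over zeros. A computation lasting eight days then covers $10^{10}<f<7\cdot10^{10}$. Lezowski and McGown~\cite{lezowski.mcgown} lowered the upper limit to $4\cdot10^{10}$ by refining the criterion. We will prove:

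\begin{theorem}\label{T:GRH}
Let $K$ be a Galois field of odd prime degree $\ell$ and conductor $f$, such that $\zeta_K(s)$ satisfies the GRH. If
\begin{equation}\label{E:hyp}
  9(\ell-1)^2(\log f)^4(\log\log f)^6\leq f ,
\end{equation}
then $K$ is not norm-Euclidean.
\end{theorem}

When $\ell=3$ this covers every $f>10^{10}$. It also contains the general theorem of~\cite{mcgown:grh}, whose hypothesis is $38(\ell-1)^2(\log f)^6\log\log f<f$, since $(\log\log f)^5<(\log f)^2$.

The proof has two steps. If $K$ is norm-Euclidean, then each pair of inert primes gives an interval on which the character of $K$ almost omits one of its values. A mean square identity limits the number of such intervals, so there are few small inert primes. On the other hand, the GRH forces there to be many. For this second step we need no control of individual character values, and the zeros of the Dirichlet L-functions can be discarded by positivity.

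The tools are classical. The use of one pair of inert primes goes back to Erd\H{o}s and Ko~\cite{erdos.ko} and Heilbronn~\cite{heilbronn:cubic,heilbronn:cyclic}, and the mean square identity is in Davenport and Erd\H{o}s~\cite{davenport.erdos}. Comparing moments of character sums with their values on intervals near rational points is the method of Burgess~\cite{burgess}. It is applied to a character omitting a value in \cite[\S3]{six} and \cite[\S2]{bagger}, in order to bound the auxiliary integer mentioned above. The positivity argument is the one used for discriminant bounds (see~\cite{odlyzko}). What appears to be new is the simultaneous use of all pairs of inert primes, in Theorem~\ref{T:few} below.

Recently Bagger, Booker, Kerr, McGown, Starichkova and Trudgian~\cite{six} removed the GRH from Theorem~\ref{T:cubic}. They start from \cite{lezowski.mcgown}, where Theorem~\ref{T:finite} is extended to conductors up to $2\cdot10^{14}$. They then prove the following, using Burgess-type estimates for $f\geq10^{22}$ and a computation below that point.

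\begin{theorem}\label{T:uncond}
No Galois cubic field of conductor $f>2\cdot10^{14}$ is norm-Euclidean.
\end{theorem}

In \S\ref{S:uncond}, which is not needed for Theorem~\ref{T:cubic}, we deduce this too from Theorem~\ref{T:few}, in about a page and without computation.

\section{Preliminaries}\label{S:prelim}

Throughout, $K$ is a Galois field of odd prime degree $\ell$ and conductor $f$, so that $f\geq7$ and the discriminant is $f^{\ell-1}$. We fix a primitive Dirichlet character $\chi$ modulo $f$ of order $\ell$ belonging to $K$. Then $\chi(-1)=1$ and
$$
  \zeta_K(s)=\zeta(s)\prod_{j=1}^{\ell-1}L(s,\chi^j).
$$
A prime $q$ is inert in $K$ exactly when $\chi(q)\neq0,1$. If an inert prime $q$ divides the norm of an element of $\OK$, then so does $q^\ell$.

We need two known lemmas, and include their proofs.

\begin{lemma}[Heilbronn's criterion]\label{L:heilbronn}
Suppose that $K$ is norm-Euclidean and $f\neq\ell^2$. Then $f$ is prime. Moreover, if $f=A+B$ with positive integers $A,B$ and $\chi(A)=1$, then $A$ or $-B$ is the norm of an element of $\OK$.
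\end{lemma}

\begin{proof}
If $f$ had two distinct prime factors, then $\chi$ would be a product of two characters of order $\ell$ with coprime conductors. Together they would define an unramified abelian extension of $K$ of degree $\ell$, whereas $K$ has class number one. So $f$ is a prime power. A character of order $\ell$ with prime power conductor has conductor $\ell^2$ or a prime, and hence $f$ is prime.

Let $\pi$ generate the prime ideal above $f$. As $f$ is totally ramified, this ideal has norm $f$ and is Galois invariant. Choose $m\in\Z$ with $m^\ell\equiv A\pmod f$. Dividing $m$ by $\pi$ leaves a remainder $\alpha\equiv m\pmod\pi$ with $|N(\alpha)|<f$. Every conjugate of $\alpha$ is congruent to $m$ modulo $\pi$, so $N(\alpha)\equiv A\pmod f$. Thus $N(\alpha)$ is $A$ or $A-f$.
\end{proof}

\begin{lemma}\label{L:mean}
Let $\psi$ be a non-principal character modulo a prime $f$. Let $1\leq h<f$, let $c_1,\dots,c_h$ be complex numbers of modulus one, and let $U$ be a set of integers which are distinct modulo $f$. Then
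$$
  \sum_{m\in U}\Bigl|\sum_{i=1}^h c_i\,\psi(m+i)\Bigr|\leq\sqrt{|U|\,hf}\,.
$$
\end{lemma}

\begin{proof}
The sum of $\psi(m+i)\overline{\psi}(m+j)$ over all $m$ modulo $f$ is $f-1$ if $i=j$. Otherwise it is $-1$, because $(m+i)/(m+j)$ runs once through the residues other than $1$. Therefore
$$
  \sum_{m\bmod f}\Bigl|\sum_{i=1}^h c_i\,\psi(m+i)\Bigr|^2=hf-\Bigl|\sum_{i=1}^h c_i\Bigr|^2\leq hf,
$$
and the Cauchy--Schwarz inequality gives the claim.
\end{proof}

\section{Bounds for Inert Primes}\label{S:inert}

We set
$$
  F:=\frac{\sqrt f}{\ell-1}\,.
$$
The two steps described in \S\ref{S:intro} take the following form. The first does not use the GRH, and the second does not use the Euclidean property.

\begin{theorem}\label{T:few}
Suppose that $K$ is norm-Euclidean and $f$ is prime. For $0<y\leq F/21$, the number of odd inert primes up to $y$ is at most
$$
  2+2.03\,\frac{y^2}{F}\,.
$$
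\end{theorem}

\begin{theorem}\label{T:many}
Suppose that $\zeta_K(s)$ satisfies the GRH and $f$ is prime. For $1<x<f$ we have
$$
  \frac32\sum_{\substack{n\leq x\\ \chi(n)\neq1}}\frac{\Lambda(n)}{\sqrt n}\log\frac xn
  \;\geq\; 4\sqrt x-8.1-\frac12\log f\,\log x .
$$
\end{theorem}

We prove Theorem~\ref{T:few} in \S\ref{S:farey} and \S\ref{S:upper}, and Theorem~\ref{T:many} in \S\ref{S:lower}.

\subsection{Farey intervals}\label{S:farey}

Given an ordered pair $(q,r)$ of distinct primes, let $a,b$ be the integers with $bq-ar=1$ and $0<a<q$. Define the open interval
$$
  I(q,r):=\Bigl(\frac aq,\frac br\Bigr)\subset(0,1),
$$
which has length $1/(qr)$.

\begin{lemma}\label{L:omit}
Suppose that $K$ is norm-Euclidean and $f$ is prime, and let $q,r$ be distinct inert primes. The integers $n$ with $n/f\in I(q,r)$ and $\chi(qrn)=1$ lie in the union of one residue class modulo $q^{\ell-1}$ and one residue class modulo $r^{\ell-1}$.
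\end{lemma}

\begin{proof}
For such an $n$, both terms on the right of
$$
  f=r(qn-af)+q(bf-rn)
$$
are positive, and $\chi$ takes the value $1$ on the first. By Lemma~\ref{L:heilbronn} one of them is a norm, up to sign. Hence $r^{\ell-1}\mid qn-af$ or $q^{\ell-1}\mid bf-rn$.
\end{proof}

The intervals $I(q,r)$ may be nested, but we can extract disjoint pieces from them.

\begin{lemma}\label{L:disjoint}
As $(q,r)$ runs over the ordered pairs of distinct odd primes up to $y$, one can choose pairwise disjoint open intervals $J(q,r)\subseteq I(q,r)$ of length at least $1/y^2$.
\end{lemma}

\begin{proof}
The fractions with denominator at most $y$ cut $(0,1)$ into open cells of length at least $1/y^2$. If $q+r>y$, then $I(q,r)$ is itself a cell, and we choose it. Otherwise we choose the cell whose left endpoint is the mediant $(a+b)/(q+r)$, a reduced fraction lying in $I(q,r)$.

The chosen cell determines the pair. Indeed, the denominator of its left endpoint is odd in the first case and even in the second. In the first case $q$ and $r$ are the denominators of the two endpoints. In the second we know $q+r$ and $a+b$, and $q$ is the inverse of $a+b$ modulo $q+r$.
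\end{proof}

\subsection{An upper estimate}\label{S:upper}

\begin{proof}[Proof of Theorem~\ref{T:few}]
Let $k$ be the number of odd inert primes up to $y$; we may suppose $k\geq3$. Put
$$
  h:=\Bigl\lfloor\frac f{2y^2}\Bigr\rfloor,\qquad S_j(m):=\sum_{i=1}^h\chi^j(m+i).
$$
Since $4\ell+1\leq\frac{13}4(\ell-1)^2$ and $f/y^2\geq441(\ell-1)^2$, we have
\begin{equation}\label{E:h}
  h-4\ell>\Bigl(\frac12-\frac{13}{4\cdot441}\Bigr)\frac f{y^2}>\frac f{2.03\,y^2}\,.
\end{equation}

Let $(q,r)$ be an ordered pair of distinct odd inert primes up to $y$. The dilated interval $fJ(q,r)\subset(0,f)$ contains $2h-1$ consecutive integers, so we can pick $h$ values of $m$ for which it contains $m+1,\dots,m+h$. For each of them, orthogonality and Lemma~\ref{L:omit} give
\begin{align*}
  h+\sum_{j=1}^{\ell-1}\chi^j(qr)S_j(m)
  &=\ell\cdot\#\{1\leq i\leq h:\chi(qr(m+i))=1\}\\
  &\leq\ell\Bigl(\frac h{q^{\ell-1}}+\frac h{r^{\ell-1}}+2\Bigr).
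\end{align*}
As $\ell/q^{\ell-1}\leq3/q^2$, and likewise for $r$, it follows that
\begin{equation}\label{E:large}
  \sum_{j=1}^{\ell-1}|S_j(m)|\geq h\Bigl(1-\frac3{q^2}-\frac3{r^2}\Bigr)-2\ell .
\end{equation}

By Lemma~\ref{L:disjoint}, the $k(k-1)$ pairs supply $hk(k-1)$ distinct values of $m$ in $[0,f)$. We average \eqref{E:large} over these. On the left we apply Lemma~\ref{L:mean} with all $c_i=1$, and on the right we use $\sum_{q\geq3}q^{-2}<\pi^2/8-1<1/4$. The result is
$$
  \frac{(\ell-1)\sqrt f}{\sqrt{k(k-1)}}
  \geq h\Bigl(1-\frac3{2k}\Bigr)-2\ell
  \geq(h-4\ell)\Bigl(1-\frac3{2k}\Bigr),
$$
where the last step uses $k\geq3$. Squaring shows that $\sqrt{k(k-1)}\,(1-\frac3{2k})\geq k-2$. Hence
$$
  (k-2)(h-4\ell)\leq(\ell-1)\sqrt f,
$$
and \eqref{E:h} completes the proof.
\end{proof}

\subsection{A lower estimate}\label{S:lower}

We use only textbook facts about $\zeta(s)$ and Dirichlet L-functions: the functional equations, the Hadamard products, and the bounds on logarithmic derivatives which permit the usual shift of contour (see \cite[Chapters 9, 12, 17, 19]{davenport}).

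\begin{proof}[Proof of Theorem~\ref{T:many}]
Let $\psi$ be one of $\chi,\dots,\chi^{\ell-1}$, and put
$$
  G(s):=\frac{\zeta(s)}{L(s,\psi)}\,,\qquad R(z):=\frac{x^z-1}{z^2}\,.
$$
Since $\psi$ is even, $\zeta(s)$ and $L(s,\psi)$ have the same gamma factor. This has two consequences. First, apart from the non-trivial zeros of these two functions, the only zeros or poles of $G$ are simple poles at $0$ and $1$. Second, by the functional equations, the argument of $f^{-s/2}G(s)$ is constant modulo $\pi$ on the critical line. Differentiating along that line gives
\begin{equation}\label{E:real}
  \Re\frac{G'}G(s)=\frac12\log f .
\end{equation}
Here and below $s=\frac12+it$, with $t\neq0$ so small that $\zeta(s)L(s,\psi)\neq0$.

Write $\operatorname{ord}_\rho G$ for the order of $G$ at $\rho$. The Hadamard products show that $(G'/G)'(s)=-\sum_\rho(\operatorname{ord}_\rho G)(\rho-s)^{-2}$. Moving the line of integration to the left, we therefore obtain
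\begin{align*}
  \sum_{n\leq x}\frac{\Lambda(n)(1-\psi(n))}{n^s}\log\frac xn
  &=-\frac1{2\pi i}\int_{2-i\infty}^{2+i\infty}\frac{G'}G(s+z)\,\frac{x^z}{z^2}\,dz\\
  &=-\frac{G'}G(s)\log x+R(1-s)+R(-s)\\
  &\qquad+\sum_{\rho\text{ of }L(\cdot,\psi)}R(\rho-s)-\sum_{\rho\text{ of }\zeta}R(\rho-s),
\end{align*}
the last two sums being over non-trivial zeros. Under the GRH each $\rho-s$ has the form $i\tau$ with $\tau$ real, and
$$
  0\leq\Re R(i\tau)=\frac{1-\cos(\tau\log x)}{\tau^2}\leq\frac2{\tau^2}\,.
$$
We take real parts, insert \eqref{E:real}, discard the zeros of $L(\cdot,\psi)$, and let $t\to0$. Since $R(\frac12)+R(-\frac12)>4\sqrt x-8$, this leaves
\begin{equation}\label{E:one}
  \sum_{n\leq x}\frac{\Lambda(n)(1-\Re\psi(n))}{\sqrt n}\log\frac xn
  \geq4\sqrt x-8-\frac12\log f\,\log x-2\sum_\gamma\frac1{\gamma^2}\,,
\end{equation}
where $\frac12+i\gamma$ runs over the non-trivial zeros of $\zeta(s)$. The classical value $\sum_\gamma(\frac14+\gamma^2)^{-1}=0.046\ldots$ (see \cite[Chapter 12]{davenport}) forces $\gamma^2>20$ for every $\gamma$, and so gives $\sum_\gamma\gamma^{-2}<0.05$.

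Finally, average \eqref{E:one} over the $\ell-1$ choices of $\psi$. For $1\leq n<f$ the mean of $1-\Re\psi(n)$ is $0$ if $\chi(n)=1$, and is $\ell/(\ell-1)\leq3/2$ otherwise.
\end{proof}

\section{A GRH Bound for the Conductor}\label{S:conductor}

It remains to compare the two estimates. We first note the range in which \eqref{E:hyp} can hold. The function
$$
  E(u):=u-\log36-4\log u-6\log\log u
$$
is convex for $u>1$, and
$$
  E(\log7)=-1.8\ldots,\qquad E(22.9)=-0.05\ldots,\qquad E(\log10^{10})=0.03\ldots\,.
$$
Condition \eqref{E:hyp} implies $E(\log f)\geq0$, and for $\ell=3$ it is equivalent to this inequality. Consequently \eqref{E:hyp} forces $\log f>22.9$, and for $\ell=3$ it holds whenever $f\geq10^{10}$.

\begin{proof}[Proof of Theorem~\ref{T:GRH}]
Suppose that $K$ is norm-Euclidean, and set
$$
  \LL:=\log f>22.9,\qquad\lambda:=\log\LL>3.13,\qquad x:=\bigl(\tfrac23\LL\lambda\bigr)^2 .
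$$
By \eqref{E:hyp} we have $f>\ell^2$, so $f$ is prime by Lemma~\ref{L:heilbronn}. Condition \eqref{E:hyp} says that $F\geq3\LL^2\lambda^3=\frac{27}4\lambda x$. Hence
$$
  x\leq\frac F{21}\,,\qquad x^{3/2}\leq\frac8{81}\,\LL F .
$$

We bound the sum in Theorem~\ref{T:many}, which is supported on powers of inert primes. Let $q_1<q_2<\cdots$ be the odd inert primes. The powers of a prime $q\leq x$ contribute at most
$$
  \frac{\log q}{\sqrt q-1}\,\log\frac xq\,,
$$
which decreases with $q$. Evaluating this at $2$, $3$ and $5$, we see that the powers of $2$, $q_1$ and $q_2$ contribute at most $4.48\log x-4.9$ in all.

Put $c:=2.03/F$. If $j\geq1$ and $q_{j+2}\leq x$, then Theorem~\ref{T:few} with $y=q_{j+2}$ gives
\begin{equation}\label{E:qj}
  q_{j+2}\geq\sqrt{j/c}\,.
\end{equation}
In particular $q_{j+2}^2>x$, so only the first power of this prime occurs. The function $g(t):=t^{-1/2}\log(x/t)$ decreases on $(0,x]$. The primes $q_3,q_4,\dots$ therefore contribute at most $\log x$ times
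$$
  \sum_{j\leq cx^2}g\bigl(\sqrt{j/c}\,\bigr)
  \leq\int_0^xg(t)\,2ct\,dt=\frac89\,c\,x^{3/2}<0.179\,\LL .
$$

Since $\log x>7.5$, Theorem~\ref{T:many} now yields
\begin{align*}
  4\sqrt x&\leq8.1+\tfrac12\LL\log x+\tfrac32\bigl(4.48\log x-4.9+0.179\,\LL\log x\bigr)\\
  &\leq(0.7685\,\LL+6.82)\log x .
\end{align*}
On the other hand $\frac23\lambda\leq\frac e4\lambda\leq e^{\lambda/4}$, so that $\log x\leq\frac52\lambda$ and
$$
  4\sqrt x=\tfrac83\,\LL\lambda\geq\tfrac{16}{15}\,\LL\log x .
$$
Together these give $0.298\,\LL\leq6.82$, which contradicts $\LL>22.9$.
\end{proof}

\section{Galois Cubic Fields}\label{S:cubic}

\subsection{The classification under the GRH}

\begin{proof}[Proof of Theorem~\ref{T:cubic}]
Conductors $f\leq10^{10}$ are covered by Theorem~\ref{T:finite}. For $f>10^{10}$ we saw at the start of \S\ref{S:conductor} that \eqref{E:hyp} holds with $\ell=3$, so the field is not norm-Euclidean by Theorem~\ref{T:GRH}.
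\end{proof}

\subsection{Dispensing with the GRH}\label{S:uncond}

Theorem~\ref{T:few} applies to primes as large as a constant multiple of $\sqrt f$. At that scale Vinogradov's argument for the least non-residue~\cite{vinogradov} can take the place of Theorem~\ref{T:many}. We need a sifted form of Lemma~\ref{L:mean}.

\begin{lemma}\label{L:sift}
Suppose that $f$ is prime. Let $D$ be a product of $\nu$ distinct primes, put $\delta:=\varphi(D)/D$, and let $\mathcal A$ be the set of integers avoiding one given residue class modulo each of these primes. Let $n_0\in\Z$, and let $h<f$ be a positive multiple of $D$. Then exactly $\delta h^2$ pairs $1\leq i,j\leq h$ satisfy $n_0+i-j\in\mathcal A$, and the sum of $\chi(n_0+i-j)$ over these pairs has modulus at most $2^\nu\delta h\sqrt f$.
\end{lemma}

\begin{proof}
The count is clear. The indicator function of $n\not\equiv a\pmod q$ is $1-\frac1q\sum_{u=0}^{q-1}\exp(2\pi\sqrt{-1}\,u(n-a)/q)$. This is a combination of additive characters in which the moduli of the coefficients add up to $2(1-1/q)$. So the indicator function of $\mathcal A$ is such a combination with total at most $2^\nu\delta$. For each additive character, Lemma~\ref{L:mean} with $U=\{n_0-h,\dots,n_0-1\}$ bounds the twisted sum over all $i,j$ by $h\sqrt f$.
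\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:uncond}]
Suppose that $K$ is norm-Euclidean, with $\ell=3$ and $f>2\cdot10^{14}$. Then $f$ is prime.

We claim that at most one prime below $800$ is inert. If $q$ and $r$ were two such primes, we could take a multiple $h$ of $qr$ in $(8\sqrt f,9\sqrt f\,]$. The interval $fI(q,r)$ has length $f/(qr)>2h$, so for a suitable $n_0$ it contains $n_0+i-j$ for all $1\leq i,j\leq h$. By Lemma~\ref{L:omit}, on this interval we have $\Re\chi(qrn)=-\frac12$ outside one class modulo $q$ and one class modulo $r$. Lemma~\ref{L:sift} then gives $\frac12h^2\leq4h\sqrt f$, contrary to the choice of $h$.

Let $q$ be the inert prime below $800$ if there is one, and let $q=2$ otherwise. Now take a multiple $h$ of $q$ in $[29\sqrt f,30\sqrt f\,]$, and put $\delta:=1-1/q$. Among the $\delta h^2$ pairs $1\leq i,j\leq h$ with $q\nmid i-j$, let $\theta$ be the proportion with $\chi(i-j)\neq1$. Taking real parts in Lemma~\ref{L:sift} gives $1-\frac32\theta\leq\frac2{29}$, so
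\begin{equation}\label{E:theta}
  \theta>0.62 .
\end{equation}

For each pair counted by $\theta$, the difference $i-j$ is divisible by an inert prime $r\neq q$ with $r<h$. For any $d\geq1$, the number of pairs with $d\mid i-j$ is $h^2/d+d\,\beta(h/d)$, where $\beta(v):=\{v\}(1-\{v\})$. The function $\beta$ is subadditive, since it is a concave increasing function of the distance from $v$ to $\Z$ and vanishes at $0$. So the number of pairs with $r\mid i-j$ and $q\nmid i-j$ is
$$
  \frac{\delta h^2}r+r\Bigl(\beta\Bigl(\frac hr\Bigr)-q\,\beta\Bigl(\frac h{qr}\Bigr)\Bigr)\leq\frac{\delta h^2}r\,.
$$
It follows that $\theta\leq\sum1/r$, summed over the inert primes $r\neq q$ below $h$. All of these exceed $800$.

Split this sum at $y:=\sqrt f/100=F/50$. As in \eqref{E:qj}, Theorem~\ref{T:few} gives $q_{j+2}\geq\sqrt{j/c}$ whenever $q_{j+2}\leq y$, where $c=2.03/F$. The primes $r\leq y$ therefore contribute at most
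$$
  \frac2{800}+\sum_{j\leq cy^2}\sqrt{c/j}\leq0.0025+2cy=0.0837 .
$$
For the others we use Mertens' estimate in the form given in \cite[Theorem~5]{rosser.schoenfeld}: there is a constant $B$ such that $|\sum_{p\leq t}1/p-\log\log t-B|<1/(2\log^2t)$ for all $t\geq286$. Since $h\leq3000y$ and $\log y>11.85$, we get
$$
  \sum_{y<p\leq h}\frac1p<\log\Bigl(1+\frac{\log3000}{11.85}\Bigr)+\frac1{11.85^2}<0.524 .
$$
Hence $\theta<0.61$, which contradicts \eqref{E:theta}.
\end{proof}

\end{document}
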